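\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Three-Coloring Planar and Beyond-Planar Graphs\\ with Optimal Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clustering of a vertex coloring is the number of vertices in its largest monochromatic component. It has been known since 1997 that some $n$-vertex planar graphs have clustering $\Omega(n^{1/3})$ in every $3$-coloring. Linial, Matou\v{s}ek, Sheffet and Tardos [Combin.\ Probab.\ Comput., 2008] proved an upper bound of $O(n^{1/2})$ and left the correct order of magnitude open. Dujmovi\'c, Morin, Norin and Wood recently lowered the upper bound to $O(n^{4/9})$.

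In this paper, we close the gap: every $n$-vertex planar graph has a $3$-coloring with clustering $O(n^{1/3})$. The same tight bound holds for the graphs that can be drawn on a fixed surface with a bounded number of crossings per edge, and hence for $k$-planar, $h$-framed and $k$-map graphs. The proof adapts the tripod decomposition behind the product structure theorem for $h$-framed graphs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Clustered coloring relaxes proper coloring by allowing adjacent vertices to share a color, as long as the monochromatic components stay small. For a number $t$ of colors, let $f_t(n)$ be the least integer such that every $n$-vertex planar graph has a $t$-coloring whose monochromatic components have at most $f_t(n)$ vertices. Clearly $f_1(n)=n$, and the Four Color Theorem says that $f_4(n)=1$. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST} proved that $f_2(n)=\Theta(n^{2/3})$.

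The case of three colors has remained open. A construction of Kleinberg, Motwani, Raghavan and Venkatasubramanian~\cite{KMRV} gives $f_3(n)=\Omega(n^{1/3})$; see also~\cite{ADOV}. Linial et al.~\cite{LMST} showed that $f_3(n)=O(n^{1/2})$ and raised the problem of closing the gap. The best upper bound we know of is $O(n^{4/9})$, due to Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW}. Dujmovi\'c, Houdrouge and Morin~\cite{DHM} have since studied the problem for graphs excluding a fixed minor, where the optimal clustering is also open.

Much more is known when the maximum degree is bounded. In that case, three colors give constant clustering for planar graphs~\cite{EJ} and, more generally, for subgraphs of the strong product of a path and a graph of bounded treewidth~\cite{DEMWW}. Without a degree bound, such a product structure alone cannot yield the exponent $1/3$, since these products may require clustering $\Omega(n^{3/7})$~\cite{CGH}.

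\myparagraph{Our contribution.}
We prove that $f_3(n)=\Theta(n^{1/3})$. Thus $f_t(n)=\Theta(n^{(4-t)/3})$ for all $t\in\{1,2,3,4\}$. The upper bound follows from Theorem~\ref{thm:coloring}, which applies to every graph whose edges can be routed along short paths, with small congestion, in a graph of bounded genus.

Our starting point is the method by which Bekos, Da~Lozzo, Hlin\v{e}n\'y and Kaufmann~\cite{BDHK} obtain the product structure of $h$-framed graphs. They run the tripod recursion of Dujmovi\'c et al.~\cite{DJMMUW} on a crossing-free skeleton, and they accommodate the crossing edges by merging consecutive BFS layers. We use both ideas, but we change the recursion in three ways: it stops at regions of size $O(n^{2/3})$, each tripod is grown by a new BFS from all earlier ones, and an earlier tripod is cut wherever a later one attaches to it. After the removal of $O(n^{1/3})$ vertices, the tripods then fall into parts that are far from each other; see Theorem~\ref{thm:decomposition}. Three colors suffice to combine this decomposition with a second, finer family of separators, except at vertices that see all three colors on the separators. The main step, Lemma~\ref{lem:conflicts}, arranges that each region has only $O(1)$ such vertices.

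Several other ingredients are borrowed. Balanced cuts along BFS paths go back to Lipton and Tarjan~\cite{LT}, and recursive divisions to Frederickson~\cite{Fre}. The view of a separator as a few branch vertices joined by long paths is also exploited in~\cite{DMNW}. Keeping new parts away from old ones is in the spirit of the blocking partitions of~\cite{DHSW}, and alternating colors along a layering is standard; see, e.g.,~\cite{DEMWW}.

\myparagraph{Consequences on related graph classes.}
For fixed values of the parameters, we obtain the following bounds for $3$-colorings, all of which are tight; see Section~\ref{sec:consequences}.
\begin{itemize}
\item \textbf{Planar graphs:} The clustering drops from $O(n^{4/9})$ to $O(n^{1/3})$, and the new bound holds on every fixed surface (Corollary~\ref{cor:planar}).
\item \textbf{Beyond-planar graphs:} For $k$-planar, $h$-framed and $k$-map graphs, the separator argument of~\cite{LMST} gives $O(n^{1/2})$. We obtain $O(n^{1/3})$ for these classes as well (Corollary~\ref{cor:beyond}).
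\end{itemize}

\section{Preliminaries}\label{sec:preliminaries}

For background on graphs on surfaces, see~\cite{MT}.

\myparagraph{Graphs and colorings.}
All graphs are finite and simple. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. A \emph{layering} is an ordered partition of the vertex set into \emph{layers} such that every edge has its ends in the same layer or in consecutive layers. Colorings need not be proper. A \emph{monochromatic component} is a component of the subgraph induced by one color class. A coloring has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices.

\myparagraph{Topological graphs.}
A graph is \emph{$(g,k)$-planar} if it can be drawn on a surface of Euler genus at most $g$ with at most $k$ crossings on each edge and no three edges crossing at one point. It is \emph{$k$-planar} if it is $(0,k)$-planar. A graph is \emph{$h$-framed} if it has a drawing in the plane whose uncrossed edges form a biconnected spanning subgraph, the \emph{skeleton}, with all faces of size at most $h$. A \emph{$k$-map graph} is the contact graph of interior-disjoint closed topological disks on the sphere, at most $k$ of which meet at any point.

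\myparagraph{Treewidth and genus.}
We use the following known facts.

\begin{theorem}\label{thm:tools}
The following statements hold.
\begin{enumerate}[label={\alph*.},ref=(\alph*)]
\item\label{t:sep} For every $c\geq1$, a graph with $n$ vertices and treewidth at most $t$ has a set of at most $(t+1)n/c$ vertices whose removal leaves components with at most $c$ vertices each~\cite{RS}.
\item\label{t:radius} A graph of Euler genus at most $g$ and radius at most $r\geq1$ has treewidth $O((g+1)r)$~\cite{Epp00}.
\item\label{t:cotree} If a connected graph is cellularly embedded in a surface of Euler genus $g$, then any spanning tree can be extended by $g$ edges of the graph to a subgraph whose only face is an open disk~\cite{Epp03}.
\item\label{t:minor} A graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor (by Euler's formula).
\end{enumerate}
\end{theorem}

\myparagraph{Frames.}
The next notion plays the role that the skeleton plays in~\cite{BDHK}. It is a special case of the shortcut systems of~\cite{DMW}.

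\begin{definition}\label{def:frame}
Let $g\geq0$ and $k\geq1$ be integers. A \emph{$(g,k)$-frame} of a graph $G$ is a graph $T$ of Euler genus at most $g$ with $V(G)\subseteq V(T)$, together with a path in $T$ between the ends of each edge of $G$, called the \emph{route} of that edge. The vertices in $V(T)\setminus V(G)$ are \emph{dummy}. We require that every route has length at most $k$, that all its internal vertices are dummy, and that every dummy vertex lies on at most $k$ routes.
\end{definition}

A planar graph is a $(0,1)$-frame of itself. A reader interested only in this case may take $g=0$ and $k=1$ throughout, so that every route is a single edge.

\begin{property}\label{prop:triangulate}
For fixed $g$, a $(g,k)$-frame with $N$ vertices extends to one with $O(N)$ vertices that triangulates a surface of Euler genus at most $g$.
\end{property}
\begin{proof}
Add dummy vertices and edges so that the frame is connected and has at least three vertices, and embed it cellularly. In a face with boundary walk $e_1,\dots,e_\ell$, insert a cycle of dummy vertices $x_1,\dots,x_\ell$, join $x_i$ to both ends of $e_i$, and join one further dummy vertex to all of $x_1,\dots,x_\ell$. By Euler's formula, this adds $O(N)$ vertices in total. The routes do not change.
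\end{proof}

\section{Computing the Decomposition}\label{sec:decomposition}

This section deals with the frame alone. Its purpose is to prove the next theorem, in which the hidden constants depend only on $g$ and $\rho$.

\begin{theorem}[Decomposition Theorem]\label{thm:decomposition}
Let $T$ be an $N$-vertex triangulation of a surface of Euler genus at most $g$, and let $\rho,m\geq1$ be integers. Then $V(T)$ can be partitioned into a set $J$ and a family of \emph{pieces}, each of which is a \emph{link} or a \emph{region}, so that the following hold. Here $W$ is the union of $J$ and all links.
\begin{enumerate}[label={\bf D.\arabic*},ref=D.\arabic*]
\item\label{d:size} $|J|=O(N/m+1)$, and every piece has $O(m)$ vertices.
\item\label{d:wall} $T[W]$ is connected, and no two regions are adjacent.
\item\label{d:far} Any two links are at distance more than $\rho$ in $T$.
\item\label{d:degree} Every piece is adjacent to $O(1)$ pieces and to $O(1)$ vertices of $J$.
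\item\label{d:thin} For every link $L$, some layering of $T$ has $O(1)$ vertices of $L$ in each layer.
\item\label{d:boundary} For every region $R$ and every $S\subseteq W$, the neighbors of $R$ in $W\setminus S$ lie in $O(|S|+1)$ components of $T[W\setminus S]$.
\end{enumerate}
\end{theorem}

We grow a connected subgraph $M$ of $T$, the \emph{wall}, all of whose faces are open disks. We refer to the faces of $T$ as \emph{triangles}, and reserve the word \emph{face} for $M$. The vertices added to $M$ in one step form a \emph{pod}. Each pod comes with its own \emph{height} function on $V(T)$, which is the distance in $T$ from some vertex set. To \emph{cut} a pod at $a$ means to put into $J$ all its vertices with height in $[a,a+\rho]$. An edge of $M$ is \emph{marked} if it has an end in $J$. The \emph{weight} of a triangle is $1/m$ plus the number of its sides that are marked edges. The weight $w(f)$ of a face $f$ is the total weight of its triangles.

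\myparagraph{The first pod.}
Take a BFS tree of $T$ with root $r$, and the at most $g$ extra edges given by Theorem~\ref{thm:tools}\ref{t:cotree}. Let $M$ consist of the extra edges, the tree paths from their ends to $r$, and one tree edge at $r$. This graph arises from the subgraph in Theorem~\ref{thm:tools}\ref{t:cotree} by repeatedly deleting leaves, so its only face is an open disk. The first pod is $V(M)$, and its height function is the distance from $r$. Starting from $J=\emptyset$, we cut this pod at $0$. The total weight is now $O(N/m+1)$.

\myparagraph{Splitting a face.}
Let $K\geq8$ be a constant to be fixed in Claim~\ref{cl:steps}. As long as some face $f$ has $w(f)>K$, we perform the following step.

Let the new height function be the distance from the current set $V(M)$. Join each vertex inside $f$ to one neighbor of smaller height, and let $F$ be the forest formed by these edges. Removing $F$ from $f$ leaves an open disk that contains no vertex. Hence the triangles of $f$, with adjacency across the edges outside $M\cup F$, form a tree. Choose a triangle $\tau$ such that each component of this tree minus $\tau$ has weight at most $w(f)/2$.

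Add to $M$ the \emph{tripod} formed by the sides of $\tau$ and the three paths in $F$ from the vertices of $\tau$ to the old wall. These paths may be trivial, and they may merge. The new vertices, if any, form the new pod, which we cut at $0$. At most three old vertices are incident to a new edge. For each of them, we cut the pod containing it at the height that it has in that pod.

The faces of $M\cup F$ within $f$ are now $\tau$ and one open disk for each of the above components. The new wall arises from $M\cup F$ by repeatedly deleting leaves, which neither merges faces nor changes their topology. So $f$ has been split into open disks. With respect to the weights before the step, each of them has weight at most $w(f)/2$; for $\tau$ this holds because its weight is at most $4$.

\begin{property}\label{prop:pod}
Every pod is covered by $O(1)$ paths of $M$, along each of which its height function is strictly monotone. A vertex of $V(M)\setminus J$ has degree $O(1)$ in $M$, and all but $O(1)$ such vertices of any pod have degree $2$.
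\end{property}
\begin{proof}
A pod is added together with $O(1)$ paths towards the roots of a BFS forest and $O(1)$ further edges. Two such paths coincide from their first common vertex on. This gives all the statements at the time when the pod is added. A vertex that receives an edge later is put into $J$.
\end{proof}

\begin{claim}\label{cl:steps}
For a suitable constant $K$, the process stops after $O(N/m+1)$ steps.
\end{claim}
\begin{proof}
One step puts $O(1)$ vertices into $J$, and it adds $O(1)$ edges at old vertices. By Property~\ref{prop:pod}, it creates $O(1)$ marked edges. Thus it increases the total weight by at most a constant $\alpha$, which does not depend on $K$. Set $K=\max(8,2\alpha+2)$, and consider
\[
\Phi=\sum_{f}\max\bigl(0,\;w(f)-K/2\bigr),
\]
where $f$ ranges over the faces. Suppose that a face of weight $w>K$ is split, and ignore the new marks at first. If at most one of the resulting faces has weight above $K/2$, then together they contribute at most $(w-K)/2\leq w-K$ to $\Phi$. If two or more do, then they again contribute at most $w-K$. The old face contributed $w-K/2$. Including the new marks, $\Phi$ therefore drops by at least $K/2-\alpha\geq1$. The claim follows, since $\Phi$ is nonnegative and starts at $O(N/m+1)$.
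\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Consider the final wall $M$, and let $W=V(M)$. The vertices inside a face, if there are any, form a region. For each pod and each maximal interval of heights that avoids all its cuts, the vertices of the pod with height in that interval, if there are any, form a link.

Condition~\ref{d:wall} is immediate, and \ref{d:thin} follows from Property~\ref{prop:pod} by layering $T$ according to height. Two links of the same pod are separated by a cut, so their heights differ by more than $\rho$. For links of different pods, use the height function of the later pod: one link has height $0$ and the other has heights above $\rho$. This proves~\ref{d:far}.

Every face has weight at most $K$. So it consists of at most $Km$ triangles, and its boundary walk makes at most $K$ visits to $J$. By~\ref{d:far}, a subwalk that avoids $J$ stays in one link. Therefore,
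\begin{equation}\label{eq:face}
\text{the closure of a face has $O(m)$ vertices, and meets $O(1)$ pieces and $O(1)$ vertices of $J$.}
\end{equation}
A path of vertices that have degree $2$ in $M$ is incident to at most two faces. By Property~\ref{prop:pod}, a link is therefore incident to $O(1)$ faces. Hence every piece lies, together with its neighbors, in the closures of $O(1)$ faces. Now~\eqref{eq:face} gives~\ref{d:degree} and the size of the pieces in~\ref{d:size}. The bound on $|J|$ follows from Claim~\ref{cl:steps}.

Finally, the neighbors of a region lie on the boundary walk of its face. This walk visits a vertex of $J$ at most $K$ times, and any other vertex $O(1)$ times by Property~\ref{prop:pod}. Deleting $S$ thus breaks it into $O(|S|+1)$ subwalks, which proves~\ref{d:boundary}.
\end{proof}

\section{Computing the Coloring}\label{sec:coloring}

We now prove our main result. In this section, the hidden constants depend only on $g$ and $k$.

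\begin{theorem}[Coloring Theorem]\label{thm:coloring}
If a graph $G$ has a $(g,k)$-frame with $N$ vertices, then $G$ has a $3$-coloring with clustering $O(N^{1/3})$.
\end{theorem}

By Property~\ref{prop:triangulate}, we may assume that the frame $T$ is a triangulation. Set $c=\lceil N^{1/3}\rceil$ and apply Theorem~\ref{thm:decomposition} with $m=c^2$ and $\rho=7k$. Then $|J|=O(c)$. We specify by a prefix whether adjacency and distance refer to $G$ or to $T$. Note that $G$-neighbors are at $T$-distance at most $k$.

We will select $O(c)$ vertices in total as \emph{anchors}, and $O(c)$ vertices per piece as \emph{pins}. Anchors will be red, and pins will be green or blue. With $O(1)$ exceptions per region, every other vertex will avoid the colors of the anchors and pins next to it.

\myparagraph{Partitioning $G$.}
We first transfer the decomposition from $T$ to $G$. A vertex $v$ of $G$ \emph{touches} a set $X\subseteq V(T)$ if $v\in X$, or if some route with end $v$ has an internal vertex in $X$.
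\begin{itemize}
\item An \emph{anchor} is a vertex of $G$ that touches $J$. There are $O(c)$ anchors.
\item The \emph{core} $C_L$ of a link $L$ consists of the vertices of $G$ that touch $L$ and are not anchors.
\item All remaining vertices of $G$ are \emph{inner}.
\end{itemize}
The core $C_L$ has $O(c^2)$ vertices, all within $T$-distance $k$ of $L$. By~\ref{d:far}, the cores are pairwise disjoint and not $G$-adjacent. An inner vertex does not touch $W$, so~\ref{d:wall} yields the following.

\begin{property}\label{prop:inner}
An inner vertex $v$ lies in a region. This region also contains the internal vertices of all routes with end $v$, and all inner $G$-neighbors of $v$.
\end{property}

A piece, or a vertex of $J$, is \emph{near} a piece $X$ if it is joined to $X$ by a path in $T$ of length at most $4k$ with no internal vertex in $J$. By~\ref{d:degree}, only $O(1)$ pieces and $O(1)$ vertices of $J$ are near any piece. A vertex of a core is a \emph{guard} if it is at $G$-distance at most $3$ from an anchor.

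\begin{property}\label{prop:core}
For every link $L$, the following hold.
\begin{enumerate}[label={(\roman*)}]
\item\label{c:near} Every inner vertex with a $G$-neighbor in $C_L$ lies in a region near $L$.
\item\label{c:anchors} Only $O(1)$ anchors can be reached from $C_L$ by a path in $G$ of length at most $3$ that contains no other anchor.
\item\label{c:guards} The core $C_L$ has $O(1)$ guards, and $G[C_L]$ has treewidth $O(1)$.
\end{enumerate}
\end{property}
\begin{proof}
A route has no internal vertex in $J$ unless both its ends are anchors. So each vertex of $C_L$ is joined to $L$ by a path in $T-J$ of length at most $k$. Appending one route gives~\ref{c:near}. Appending up to three routes shows that each anchor in~\ref{c:anchors} is a vertex of $J$ near $L$, or lies in a piece near $L$. Moreover, every piece $X$ contains $O(1)$ anchors, since each of them is an end of a route through a dummy vertex of $J$ that is near $X$. This gives~\ref{c:anchors}.

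Consider the layering from~\ref{d:thin}. Each vertex of $C_L$ is in $L$, or is an end of a route through a dummy vertex of $L$ at most $k$ layers away. Hence each layer has $O(1)$ vertices of $C_L$. The intersections of $C_L$ with $k+1$ consecutive layers are thus the bags of a path-decomposition of $G[C_L]$ of width $O(1)$. Finally, a guard is at most $3k$ layers away from a closest anchor, which is one of those in~\ref{c:anchors}. So there are $O(1)$ guards.
\end{proof}

\myparagraph{Layering $G$.}
The \emph{depth} of a vertex is its $T$-distance from $W$. As in~\cite{BDHK}, we merge consecutive BFS layers to obtain a layering of $G$. Let $B_0$ consist of the vertices of $G$ of depth at most $3k$. For $i\geq1$, let $B_i$ consist of those with depth in $((i+2)k,(i+3)k]$. We call $B_i$ a \emph{block}, which is \emph{even} or \emph{odd} according to $i$. Anchors and core vertices have depth at most $k$.

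\begin{property}\label{prop:block}
The inner vertices of any block induce a subgraph of $G$ of treewidth $O(1)$.
\end{property}
\begin{proof}
These vertices and the routes between them lie in the subgraph $T'$ of $T$ induced by an interval of $O(k)$ positive depths. The vertices of smaller depth induce a connected subgraph of $T$ by~\ref{d:wall}. Contracting it, and deleting the vertices of larger depth, gives a graph of radius $O(k)$ that contains $T'$. By Theorem~\ref{thm:tools}\ref{t:radius}, $T'$ has a tree-decomposition of width $O(1)$. In each bag, replace every dummy vertex by the ends of those of the above routes that pass through it. Restricting the bags to the inner vertices of the block gives the required tree-decomposition.
\end{proof}

We apply Theorem~\ref{thm:tools}\ref{t:sep}, with our value of $c$, to $G[C_L]$ for every link $L$. We also apply it to the subgraph of $G$ induced by the inner vertices of $R\cap B_i$, for every region $R$ and every block $B_i$. The \emph{pins} are the vertices of all these separators, together with all guards. A vertex of $G$ is \emph{free} if it is neither an anchor nor a pin. Since cores and regions have $O(c^2)$ vertices, we obtain the following.

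\begin{property}\label{prop:pins}
Every core contains $O(c)$ pins, and every region contains $O(c)$ inner pins. A $G$-connected set of free vertices has at most $c$ vertices if it lies in one core, or if it consists of inner vertices of one block.
\end{property}

\myparagraph{Pockets.}
We would like to color the pins in and next to the cores blue, and all other pins green. However, an anchor and a guard may have many common free neighbors, each of which is also adjacent to a green pin. We avoid this by coloring blue the pins enclosed between such common neighbors.

Fix a link $L$. Let $Y_L$ be the set of free inner vertices $y$ that are $G$-adjacent to some anchor $z_y$ and to some vertex $u_y\in C_L$. We fix one choice of $z_y$ and $u_y$; note that $u_y$ is a guard. Let $S_y$ consist of $y$ and the internal vertices of the routes of $yz_y$ and $yu_y$. This set is $T$-connected, it is $T$-adjacent to $z_y$ and to $u_y$, and it lies in the region of $y$. Define
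\[
U_L=\bigcup_{y\in Y_L}\bigl(S_y\cup\{z_y,u_y\}\bigr).
\]
Every vertex of $U_L$ is within $T$-distance $3k$ of $L$. In particular, the sets $Y_L$ of distinct links are disjoint.

\begin{definition}\label{def:pocket}
Consider a component of $T-U_L$ that is $T$-adjacent to $S_y$ for some $y\in Y_L$. If the component contains no vertex of $W$, then it is a \emph{pocket} of $L$. Otherwise, we say that it \emph{exposes} $y$.
\end{definition}

\begin{claim}\label{cl:exposed}
For every link $L$, only $O(1)$ vertices of $Y_L$ are exposed.
\end{claim}
\begin{proof}
By Property~\ref{prop:core}, there are $O(1)$ possibilities for $z_y$, for $u_y$, and for the region $R$ of $y$. Since the sets $S_y$ avoid $W$, it follows that $|U_L\cap W|=O(1)$. A component that exposes $y$ contains a vertex in $R$ or $T$-adjacent to $R$, and it contains a vertex of $W$. Hence it contains a vertex of $W$ that is $T$-adjacent to $R$. By~\ref{d:boundary} with $S=U_L\cap W$, there are $O(1)$ such components.

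It therefore suffices to fix a component $X$, an anchor $z$ and a guard $u$, and to count the vertices $y$ exposed by $X$ with $z_y=z$ and $u_y=u$. The set $S_y$ has fewer than $2k$ dummy vertices, each of which is on at most $k$ routes. Each route is used for at most one $y$, because $z$ and $u$ are not inner. So $S_y$ meets at most $2k^2$ of the other sets. If there were $(2k^2+1)(2g+3)$ such vertices $y$, then $2g+3$ of their sets would be pairwise disjoint. These sets, together with $\{z\}$, $\{u\}$ and $X$, would form a $K_{3,2g+3}$ minor of $T$. This contradicts Theorem~\ref{thm:tools}\ref{t:minor}.
\end{proof}

The \emph{territory} of $L$ consists of the pockets of $L$ and all vertices within $T$-distance $3k$ of $L$.

\begin{claim}\label{cl:territory}
The territories of distinct links $L$ and $L'$ are disjoint and not $G$-adjacent.
\end{claim}
\begin{proof}
Recall that $L$ and $L'$ are at $T$-distance more than $7k$. A vertex within $T$-distance $3k+1$ of $L'$ is joined to $L'\subseteq W$ by a path that avoids $U_L$, so it is in no pocket of $L$. The same holds with $L$ and $L'$ exchanged. In particular, a pocket of $L'$ avoids $U_L$, and so it lies in one component of $T-U_L$. This component contains a $T$-neighbor of $U_{L'}$, and hence is not a pocket of $L$. Thus the territories are disjoint.

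A path in $T$ can leave a pocket of $L$ only through $U_L$, and similarly for $L'$. So a path between the two territories comes within $T$-distance $3k$ of both links. Its length exceeds $k$, and therefore it is not a route.
\end{proof}

\myparagraph{Coloring $G$.}
We apply the following rules in order.
\begin{enumerate}[label={\bf R.\arabic*},ref=R.\arabic*]
\item\label{r:anchor} Every anchor is red.
\item\label{r:pin} A pin \emph{belongs} to a link $L$ if it lies in $C_L$, or has a free $G$-neighbor in $C_L$, or lies in a pocket of $L$. A pin is blue if it belongs to some link, and green otherwise.
\item\label{r:core} Every free core vertex is green.
\item\label{r:red} A free inner vertex is red if it lies in an even block and is not $G$-adjacent to an anchor.
\item\label{r:rest} Every other free inner vertex is green if it is $G$-adjacent to a blue pin, and blue otherwise.
\end{enumerate}

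A vertex colored by~\ref{r:rest} is a \emph{conflict} if it is $G$-adjacent to both a blue pin and a green pin. The next property is immediate from the rules.

\begin{property}\label{prop:mixed}
If an edge of $G$ joins a free vertex $v$ to an anchor or a pin of the same color, then this color is green and $v$ is a conflict.
\end{property}

\begin{claim}\label{cl:free}
No edge of $G$ joins a free core vertex to a free inner vertex of the same color. Every monochromatic $G$-connected set of free vertices has at most $c$ vertices.
\end{claim}
\begin{proof}
Let $v$ be a free inner $G$-neighbor of a free core vertex $x$. Then $v$ has depth at most $2k$, so $v\in B_0$. Since $x$ is not a guard, $v$ is not $G$-adjacent to an anchor. Thus $v$ is red, whereas $x$ is green.

By Property~\ref{prop:pins}, it remains to show that $G$-adjacent free inner vertices of the same color lie in the same block. If they are red, then both lie in even blocks, and we are done. Otherwise, each of them lies in an odd block, or is $G$-adjacent to an anchor and so has depth at most $2k$. Odd blocks have depth above $3k$. Hence both vertices lie in the same odd block, or both lie in $B_0$.
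\end{proof}

\begin{lemma}\label{lem:conflicts}
Every region contains $O(1)$ conflicts.
\end{lemma}
\begin{proof}
Let $v$ be a conflict in a region $R$. Let $a$ be a green pin and $b$ a blue pin, both $G$-adjacent to $v$, and let $b$ belong to the link $L$. Denote by $Q$ the walk in $T$ that follows the route from $b$ to $v$ and then the route from $v$ to $a$. Being a green pin, $a$ is inner and lies in no pocket. Also $a\notin U_L$, because the only inner vertices in $U_L$ are free.

We first show that $Q$ has a vertex in $U_L$ other than $b$. If $b$ lies in a pocket of $L$, this holds because $Q$ leaves that pocket. Otherwise, $b$ lies in $C_L$ or has a free $G$-neighbor in $C_L$. Then $v$ has depth at most $3k$, so $v\in B_0$. As $v$ is not red, it is $G$-adjacent to an anchor. Every $G$-neighbor of $b$ in $C_L$ is then a guard, and so is not free. Hence $b\in C_L$, which gives $v\in Y_L\subseteq U_L$.

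Let $x$ be the last vertex of $Q$ in $U_L$. It is either $v$ or a dummy vertex, so $x\in S_y$ for some $y\in Y_L$. The part of $Q$ after $x$ lies in one component of $T-U_L$. This component is $T$-adjacent to $S_y$ and contains $a$, so it is not a pocket. Therefore it exposes $y$.

We conclude that $v=y$, or $v$ is an end of a route through a dummy vertex of $S_y$. Thus each exposed vertex accounts for $O(1)$ conflicts. By Property~\ref{prop:inner} we have $x\in R$, and hence $y\in R$. By Property~\ref{prop:core}\ref{c:near}, $L$ is one of the $O(1)$ links near $R$. The lemma now follows from Claim~\ref{cl:exposed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $X$ be a monochromatic component of $G$. If all its vertices are free, then $|X|\leq c$ by Claim~\ref{cl:free}. So assume that $X$ contains an anchor or a pin.

If $X$ is red, then it consists of anchors by Property~\ref{prop:mixed}, and $|X|=O(c)$.

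If $X$ is blue, then it consists of pins by Property~\ref{prop:mixed}. A pin that belongs to a link lies in the territory of that link. By Claim~\ref{cl:territory}, all pins of $X$ belong to the same link $L$, and none of them lies in another core. Each pocket of $L$ lies in the region of some vertex of $Y_L$. By Property~\ref{prop:core}\ref{c:near}, every vertex of $X$ is thus a pin of $C_L$ or an inner pin of a region near $L$. Property~\ref{prop:pins} gives $|X|=O(c)$.

Finally, let $X$ be green. All green core vertices are free. By Property~\ref{prop:mixed} and Claim~\ref{cl:free}, their green $G$-neighbors are again free core vertices. Since $X$ contains a pin, it has no core vertex. By Property~\ref{prop:inner}, it lies in one region, and so it contains $O(c)$ pins. Deleting these pins from $X$ leaves components with at most $c$ vertices each, by Claim~\ref{cl:free}. Each of them is $G$-adjacent to a green pin, and hence contains a conflict by Property~\ref{prop:mixed}. By Lemma~\ref{lem:conflicts}, there are $O(1)$ such components. Therefore $|X|=O(c)=O(N^{1/3})$.
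\end{proof}

\section{Consequences of the Coloring Theorem}\label{sec:consequences}

\myparagraph{Planar graphs and surfaces.}
A graph of Euler genus at most $g$ is a $(g,1)$-frame of itself, so Theorem~\ref{thm:coloring} applies directly.

\begin{corollary}\label{cor:planar}
Every $n$-vertex planar graph has a $3$-coloring with clustering $O(n^{1/3})$. The same holds for graphs of any fixed Euler genus.
\end{corollary}

\myparagraph{Beyond-planar graphs.}
For fixed $g$ and $k$, an $n$-vertex $(g,k)$-planar graph has $O(n)$ edges~\cite{OOW}, so its drawing has $O(n)$ crossings. Replacing each crossing by a dummy vertex, and discarding loops and parallel copies of edges, gives a $(g,k+2)$-frame with $O(n)$ vertices. An $h$-framed graph is $O(h^2)$-planar, and a $k$-map graph is a subgraph of a $2k$-framed graph~\cite{BDGGMR}. We obtain the following.

\begin{corollary}\label{cor:beyond}
For fixed $g$, $h$ and $k$, an $n$-vertex graph $G$ has a $3$-coloring with clustering $O(n^{1/3})$ whenever
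\begin{enumerate}[label={(\roman*)}]
\item $G$ is $(g,k)$-planar,
\item $G$ is $h$-framed, or
\item $G$ is a $k$-map graph.
\end{enumerate}
\end{corollary}

\myparagraph{Tightness.}
The lower bound in the next theorem is known~\cite{KMRV,LMST}. We include a proof for completeness.

\begin{theorem}\label{thm:tight}
$f_3(n)=\Theta(n^{1/3})$.
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:planar}. For the lower bound, take a path $P$ on $c+1$ vertices. For each edge $uv$ of $P$, add a new path $P_{uv}$ on $2c^2+3c+1$ vertices, and join all of them to $u$ and $v$. The resulting graph is planar and has $O(c^3)$ vertices. Suppose that it has a $3$-coloring with clustering $c$. Then some edge $uv$ of $P$ has ends of different colors. At most $2c$ vertices of $P_{uv}$ use these two colors. The others form at most $2c+1$ paths of the third color, each with at most $c$ vertices. Thus $P_{uv}$ has at most $2c^2+3c$ vertices, a contradiction.
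\end{proof}

Every planar triangulation is $(g,k)$-planar for all $g$ and $k$, is $3$-framed, and is a $3$-map graph. By triangulating the graph above, we see that Corollary~\ref{cor:beyond} is tight as well, where $h\geq3$ in~(ii) and $k\geq3$ in~(iii).

\section{Conclusions}\label{sec:conclusions}

The order of $f_t(n)$ is now known for every number $t$ of colors. For fixed $g$ and $k$, our coloring can be computed in polynomial time from an embedded frame. We have not tried to optimize the constants, and it would be interesting to find their correct dependence on $g$ and $k$. The exponent $1/3$ does not extend to all proper minor-closed classes, some of which require clustering $\Omega(n^{2/5})$ with three colors~\cite{LMST}. Whether $O(n^{2/5})$ is always attainable in such classes remains open.

\begin{thebibliography}{99}\small

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan. Partitioning into graphs with only small components. \emph{J. Combin. Theory Ser. B}, 87, 2003.

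\bibitem{BDGGMR} M.~A. Bekos, G.~Da~Lozzo, S.~M. Griesbach, M.~Gronemann, F.~Montecchiani, and C.~Raftopoulou. Book embeddings of $k$-framed graphs and $k$-map graphs. \emph{Discrete Math.}, 347:113690, 2024.

\bibitem{BDHK} M.~A. Bekos, G.~Da~Lozzo, P.~Hlin\v{e}n\'y, and M.~Kaufmann. Graph product structure for $h$-framed graphs. arXiv:2204.11495, 2022.

\bibitem{CGH} R.~Campbell, J.~P. Gollin, K.~Hendrey, T.~Lesgourgues, B.~Mohar, Y.~Tamitegama, J.~Tan, and D.~R. Wood. Clustered colouring of graph products. arXiv preprint, 2024.

\bibitem{DHSW} M.~Distel, R.~Hickingbotham, M.~T. Seweryn, and D.~R. Wood. Powers of planar graphs, product structure, and blocking partitions. \emph{Innov. Graph Theory}, 1, 2024.

\bibitem{DEMWW} V.~Dujmovi\'c, L.~Esperet, P.~Morin, B.~Walczak, and D.~R. Wood. Clustered 3-colouring graphs of bounded degree. \emph{Combin. Probab. Comput.}, 31, 2022.

\bibitem{DHM} V.~Dujmovi\'c, H.~Houdrouge, and P.~Morin. 3-colouring graphs excluding a fixed minor. arXiv:2607.02159, 2026.

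\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):22, 2020.

\bibitem{DMNW} V.~Dujmovi\'c, P.~Morin, S.~Norin, and D.~R. Wood. 3-colouring planar graphs. arXiv preprint, 2025.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Graph product structure for non-minor-closed classes. \emph{J. Combin. Theory Ser. B}, 162:34--67, 2023.

\bibitem{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica}, 27, 2000.

\bibitem{Epp03} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA}, 2003.

\bibitem{EJ} L.~Esperet and G.~Joret. Colouring planar graphs with three colours and no large monochromatic components. \emph{Combin. Probab. Comput.}, 23, 2014.

\bibitem{Fre} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16, 1987.

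\bibitem{KMRV} J.~Kleinberg, R.~Motwani, P.~Raghavan, and S.~Venkatasubramanian. Storage management for evolving databases. In \emph{Proc. FOCS}, 1997.

\bibitem{LMST} N.~Linial, J.~Matou\v{s}ek, O.~Sheffet, and G.~Tardos. Graph colouring with no large monochromatic components. \emph{Combin. Probab. Comput.}, 17, 2008.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{OOW} P.~Ossona de Mendez, S.~Oum, and D.~R. Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica}, 39, 2019.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms}, 7, 1986.

\end{thebibliography}

\end{document}
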